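\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mlit}{\mathcal{M}^{\mathsf{lit}}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pairs}{\binom{[n]}{2}}
\newcommand{\plus}{\boldsymbol{+}}
\newcommand{\minus}{\boldsymbol{-}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}

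\title[Sweeps, broken sweeps, and pseudo-sweeps]
{Sweeps, broken sweeps, and pseudo-sweeps:\\ a short proof of the retraction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sweep orders a point configuration with a moving hyperplane of fixed direction,
whereas in a pseudo-sweep the hyperplane may turn on its way. Both notions make sense
for sweep oriented matroids. Padrol and Philippe proved that the non-trivial sweeps
form a strong deformation retract of the non-trivial pseudo-sweeps.

We give a short proof of this theorem. It compares both posets with a poset of broken
sweeps, which can be built from either of them by repeating one operation that
preserves the homotopy type. The argument uses the composition and elimination axioms,
Quillen's Fiber Theorem, and two textbook facts about homotopies.
\end{abstract}

\maketitle

\section{Introduction}

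A hyperplane that moves parallel to itself across a configuration of $n$ points meets
them in a certain order, possibly with ties. The resulting ordered partition of
$[n]=\{1,\dots,n\}$ is a \defn{sweep}. If the hyperplane may also turn, provided that
it crosses each point only once, the result is a \defn{pseudo-sweep}. In the plane,
sweeps are modeled by the allowable sequences of Goodman and Pollack~\cite{GP80}.
Padrol and Philippe~\cite{PP} extended this model to all dimensions with their
\defn{sweep oriented matroids}. Each of these has a \defn{little oriented matroid},
which plays the role of the order type, and whose cellular strings are the
pseudo-sweeps.

The topology of posets of cellular strings is an instance of the \defn{generalized
Baues problem}, surveyed in~\cite{Reiner}. Billera, Kapranov and
Sturmfels~\cite{BKS} showed that the non-trivial cellular strings of a polytope retract
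to the sphere of coherent ones. Bj\"orner~\cite{Bj92} proved that those of an oriented
matroid have the homotopy type of a sphere, and Athanasiadis, Edelman and
Reiner~\cite{AER} generalized this to shellable spheres. For little oriented matroids,
Padrol and Philippe found an actual sphere to retract to: the poset of non-trivial
sweeps~\cite[Thm.~6.6]{PP}. This is Theorem~\ref{thm:main} below.

Their proof, the only one that we know of, sends an ordered partition to its first part
and studies the fibers of this map separately for sweeps and for pseudo-sweeps. For
pseudo-sweeps, it adapts the proof of~\cite[Lem.~5.5]{AER}. For sweeps, it combines
Babson's Lemma with the contractibility of complexes of oriented
matroids~\cite[Prop.~15]{BCK}. Quillen's Fiber Theorem and the Carrier Lemma then
assemble the pieces.

Our goal is to give a proof that needs none of these ingredients except Quillen's
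theorem. The idea is to remember which sweep a pseudo-sweep is following at each
moment. A \defn{broken sweep} is a sequence of $n$ sweeps in which the $k$th and the
$(k+1)$st are in the same state after $k$ points. It can be specified by choosing its
first sweep and then the other $n-1$, or by choosing the pseudo-sweep that it traces and
then all $n$ sweeps. Either way, each new sweep is subject to a single requirement: its
state at one moment is prescribed. Such a choice does not change the homotopy type
(Proposition~\ref{prop:attach}). Hence sweeps and pseudo-sweeps are both homotopy
equivalent to broken sweeps, and the constant sequences show that the equivalence is
given by the inclusion.

Several of the ideas have precedents. Treating a cellular string one height at a time
goes back to~\cite{BKS}. Broken sweeps are a combinatorial counterpart of the local
choices of linear functionals behind the \defn{locally coherent strings} of Rambau and
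Ziegler~\cite{RZ}, and their name echoes the broken line shellings of Heaton and
Samper~\cite{HS}. Deleting one element of an oriented matroid at a time, and applying
Quillen's theorem to fibers with a least element, is a known technique; see for example
Anderson~\cite[Sec.~4.2]{Anderson}. Proposition~\ref{prop:attach} is a version of it
with a parameter ranging over a poset.

\subsection{Structure of this document}
Section~\ref{sec:sweeps} contains the definitions, the statement of the theorem, and the
topological results that we quote. Section~\ref{sec:broken} contains the whole proof.
We close with two comments on its scope in Section~\ref{sec:further}.

\section{Sweeps and pseudo-sweeps}\label{sec:sweeps}

\subsection{Basic notions and notation}
Sign-vectors in $\{+,-,0\}^E$ are ordered componentwise by $0\prec +$ and $0\prec -$.
The symbol $<$ between signs refers instead to the linear order $-<0<+$. We write
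$X^-$ and $X^0$ for the sets where $X$ is negative and zero. The \defn{composition}
$X\circ Y$ takes the value $X_e$ if $X_e\neq0$, and the value $Y_e$ otherwise. We
identify an oriented matroid $\M$ with its set of covectors, and need only the
following consequences of the covector axioms~\cite[Def.~4.1.1]{BLSWZ}.
\begin{description}
\item[(C)] If $X,Y\in\M$, then $X\circ Y\in\M$.
\item[(E)] If $X,Y\in\M$ and $X_e=-Y_e\neq0$, then there is $Z\in\M$ with $Z_e=0$ and
with $Z_f=X_f$ for all $f$ such that $X_f=Y_f$.
\end{description}

For an ordered partition $I=(I_1,\dots,I_l)$ of $[n]$, let $p_I(i)$ be the index of the
part containing~$i$. We write $i<_Ij$ if $p_I(i)<p_I(j)$, and $i\sim_Ij$ if
$p_I(i)=p_I(j)$. We identify $I$ with the sign-vector on
$\pairs=\{(i,j)\mid 1\le i<j\le n\}$ whose entry at $(i,j)$ is $\sign(p_I(j)-p_I(i))$.
Then $I\preceq J$ means that $i<_Ij$ implies $i<_Jj$; that is, that $J$ refines $I$. The
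composition $I\circ J$ is obtained by breaking the ties of $I$ according to $J$, and
the \defn{trivial} partition $([n])$ is the zero vector.

A \defn{cut} of $I$ is a sign-vector $c\in\{+,-,0\}^{[n]}$ such that
$c^-=I_1\cup\dots\cup I_r$ for some $0\le r\le l$, and $c^0$ is either empty or the next
part $I_{r+1}$. A cut with $c^0\neq\emptyset$ is a \defn{step} of $I$.

\begin{definition}[{\cite[Secs.~3.3 and~4.1]{PP}}]
A \defn{sweep oriented matroid} is an oriented matroid $\M$ on $\pairs$ all of whose
covectors are ordered partitions of $[n]$. These are its \defn{sweeps}. The covectors of
its \defn{little oriented matroid} $\Mlit$ are the cuts of its sweeps.
\end{definition}

We will not use the fact that $\Mlit$ satisfies the oriented matroid axioms.

In~\cite[Sec.~6.1]{PP}, a \defn{pseudo-sweep} of $\Mlit$ is the sequence of zero-sets of
a \defn{cellular string}: a sequence $(c_1,\dots,c_m)$ of non-maximal covectors of
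$\Mlit$ with $c_1\circ\plus=\plus$, $c_r\circ\minus=c_{r+1}\circ\plus$ for $r<m$, and
$c_m\circ\minus=\minus$. Here $\plus$ and $\minus$ are the constant sign-vectors. The
non-maximal covectors are the steps of sweeps, and the equations say that
$c_1,\dots,c_m$ are the successive steps of an ordered partition. Therefore,
\begin{center}
\emph{an ordered partition is a pseudo-sweep if and only if each of its steps is a step
of some sweep.}
\end{center}
We denote by $\PS$ the poset of pseudo-sweeps, ordered by refinement. It contains $\M$
as a subposet.

\subsection{The retraction theorem}
Topological statements about a poset refer to its order complex. Products of posets, and
their subsets, carry the componentwise order.

\begin{theorem}[{Padrol and Philippe~\cite[Thm.~6.6]{PP}}]\label{thm:main}
Let $\M$ be a sweep oriented matroid and $\PS$ the poset of pseudo-sweeps of $\Mlit$.
Then $\M$ is a strong deformation retract of $\PS$, and $\M\smallsetminus\{\zero\}$ is a
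strong deformation retract of $\PS\smallsetminus\{\zero\}$.
\end{theorem}

The proof quotes three standard facts, in which all posets are finite.
\begin{description}
\item[(H1)] Order-preserving maps $f,g\colon R\to Q$ with $f\preceq g$ pointwise are
homotopic~\cite[Sec.~1.3]{Quillen}. In particular, $Q$ is contractible if it has an
element $y$ such that the join $x\vee y$ exists for every $x\in Q$, because
$x\preceq x\vee y\succeq y$.
\item[(H2)] (Quillen's Fiber Theorem~\cite[Prop.~1.6]{Quillen}.) An order-preserving map
$f\colon R\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\preceq q})$ is contractible
for every $q\in Q$.
\item[(H3)] A subcomplex of a simplicial complex is a strong deformation retract
whenever its inclusion is a homotopy equivalence~\cite[Prop.~0.16 and
Cor.~0.20]{Hatcher}.
\end{description}

\section{Broken sweeps}\label{sec:broken}

We first index the cuts of an ordered partition by a height. Then we show that attaching
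a sweep with a prescribed cut preserves the homotopy type, and finally we apply this to
broken sweeps.

\subsection{Cuts at a given height}
Lay the parts of $I$ along the segment $[0,n]$ from left to right, giving $I_r$ an open
interval of length $|I_r|$. For a real number $0<t<n$, let \defn{$c_t(I)$} be the cut
that is $-$, $0$ or $+$ on $I_r$ according to whether this interval lies to the left
of~$t$, contains~$t$, or lies to the right of~$t$. It is the only cut $c$ of $I$ such
that
\begin{equation}\label{eq:height}
|c^-|<t<|c^-|+|c^0|,\qquad\text{or else}\qquad |c^-|=t\ \text{ and }\ c^0=\emptyset.
\end{equation}
Note that~\eqref{eq:height} involves only $c$ and $t$. For $k\in[n]$, we abbreviate
\defn{$s_k$} $=c_{k-1/2}$. The steps of $I$ are $s_1(I),\dots,s_n(I)$, possibly with
repetitions.

\begin{lemma}\label{lem:cuts}
Let $I,J$ be ordered partitions of $[n]$, let $0<t<n$, and let $c=c_t(J)$.
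\begin{enumerate}[(i)]
\item If $I\preceq J$, then $c_t(I)\preceq c$.
\item We have $c_t(I)=c$ if and only if $i<_Ij$ whenever $c_i<c_j$, and $i\sim_Ij$
whenever $c_i=c_j=0$.
\item If $c_t(I)\preceq c$, then $c_t(I\circ J)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Refining a partition can only shrink the interval of the part that contains a given
element.

(ii) The conditions say that $c$ is a cut of $I$, and $c$ satisfies~\eqref{eq:height}.

(iii) Let $b=c_t(I)$, so that $b_i\in\{0,c_i\}$ for all $i$. We check the conditions
of~(ii) for $I\circ J$. If $c_i<c_j$, then $b_i\le0\le b_j$, and so $i<_Ij$ or
$i\sim_Ij$. Since $i<_Jj$, we get $i<_{I\circ J}j$. If $c_i=c_j=0$, then $b_i=b_j=0$,
and so $i$ and $j$ are tied in $I$, in $J$, and hence in $I\circ J$.
\end{proof}

\subsection{Attaching a sweep}

\begin{proposition}\label{prop:attach}
Let $0<t<n$, let $Q$ be a finite poset, and let $g\colon Q\to c_t(\M)$ be
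order-preserving. Then the projection to $Q$ of
\[
R=\{(q,X)\in Q\times\M\mid c_t(X)=g(q)\}
\]
is a homotopy equivalence.
\end{proposition}

\begin{proof}
We forget the coordinates of $X$ one by one. For $F\subseteq\pairs$, let
$R_F=\{(q,X|_F)\mid(q,X)\in R\}$. This is $R$ if $F=\pairs$. It is $Q$ if $F=\emptyset$,
because $g$ takes values in $c_t(\M)$. By~(H2), it suffices to show that for every
$e\notin F$ and $(q,W)\in R_F$, the poset
\[
D=\{(p,V)\in R_{F\cup e}\mid p\preceq q,\ V|_F\preceq W\}
\]
is contractible.

Consider the non-empty set $C=\{Y\in\M\mid c_t(Y)=g(q),\ Y|_F=W\}$. By
Lemma~\ref{lem:cuts}(ii), it consists of the sweeps that have prescribed values at
certain coordinates. Thus, by~(E), if the signs $+$ and $-$ both occur in $C$ at the
coordinate $e$, then so does $0$. We can therefore choose $Y\in C$ with
$Y_e\preceq Y'_e$ for all $Y'\in C$. Set $y=(q,Y|_{F\cup e})\in D$.

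Take any $x\in D$ and write $x=(p,X|_{F\cup e})$ with $(p,X)\in R$. The composition
$X\circ Y$ is a sweep by~(C). It restricts to $W$ on $F$, because
$X|_F\preceq W=Y|_F$. Its cut at height $t$ is $g(q)$ by Lemma~\ref{lem:cuts}(iii),
because $c_t(X)=g(p)\preceq g(q)=c_t(Y)$. Hence $X\circ Y\in C$, and
\[
z=(q,(X\circ Y)|_{F\cup e})\in D.
\]
Clearly $z\succeq x$, and $z\succeq y$ by the choice of $Y$. As each coordinate of $z$
is the corresponding coordinate of $x$ or of $y$, we have $z=x\vee y$. So $D$ is
contractible by~(H1).
\end{proof}

We say that $R$ is obtained from $Q$ by \defn{attaching a sweep} at height $t$
along~$g$.

\subsection{Splicing}

\begin{definition}
A \defn{broken sweep} is a sequence $\bX=(X^1,\dots,X^n)\in\M^n$ such that
$c_k(X^k)=c_k(X^{k+1})$ for all integers $1\le k<n$. We denote the poset of broken
sweeps by~$\B$.
\end{definition}

A broken sweep traces a pseudo-sweep, which follows $X^k$ between the heights $k-1$
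and~$k$.

\begin{example}
Label the points $e_1,e_2,-e_1,-e_2\in\mathbb R^2$ by $1,2,\bar1,\bar2$. The directions
$(2,-1)$ and $(1,-2)$ give the sweeps $X=(\bar1,2,\bar2,1)$ and $Y=(2,\bar1,1,\bar2)$.
Both have passed $\{\bar1,2\}$ at height~$2$, so $(X,X,Y,Y)$ is a broken sweep. It
traces the pseudo-sweep $(\bar1,2,1,\bar2)$, which is not a sweep.
\end{example}

\begin{lemma}\label{lem:splice}
Forgetting $I$ is a poset isomorphism from
\[
\B'=\{(I,X^1,\dots,X^n)\in\PS\times\M^n\mid s_k(X^k)=s_k(I)\text{ for all }k\in[n]\}
\]
to $\B$.
\end{lemma}

\begin{proof}
The step $s_k(I)$ records the part of $I$ whose interval contains $(k-1,k)$, as well as
the elements on each side of it. Hence it determines the cuts of $I$ at the heights
$k-1$ and $k$. In $\B'$ we thus have $c_k(X^k)=c_k(I)=c_k(X^{k+1})$, and the map takes
values in~$\B$.

Conversely, let $\bX\in\B$, and let $A_k$ and $B_k$ be the negative set and the zero-set
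of $s_k(X^k)$. Then $|A_k|<k\le|A_k|+|B_k|$. For $k<n$, the equality
$c_k(X^k)=c_k(X^{k+1})$ gives
\[
(A_{k+1},B_{k+1})=(A_k,B_k)\ \text{ if }k<|A_k|+|B_k|,
\qquad
A_{k+1}=A_k\cup B_k\ \text{ if }k=|A_k|+|B_k|.
\]
Moreover, $A_1=\emptyset$ and $A_n\cup B_n=[n]$. After removing repetitions,
$B_1,\dots,B_n$ is therefore an ordered partition $I$ in which the elements preceding
$B_k$ are those of $A_k$. By~\eqref{eq:height}, $s_k(I)=s_k(X^k)$ for all~$k$. In
particular, $I$ is a pseudo-sweep and $(I,\bX)\in\B'$.

Finally, let $(I,\bX),(J,\bY)\in\B'$ with $\bX\preceq\bY$. We claim that $I\preceq J$,
which shows that the map is injective and that its inverse preserves the order. By
Lemma~\ref{lem:cuts}(i), $s_k(I)\preceq s_k(J)$ for all $k$. Suppose that $i<_Ij$, and
choose $k$ with $s_k(J)_i=0$. Then $s_k(I)_i=0$, so $s_k(I)_j=+$, and hence
$s_k(J)_j=+$. This means that $i<_Jj$.
\end{proof}

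\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the order-preserving maps
\begin{center}
\begin{tikzcd}[column sep=large]
 & \M \arrow[dl,"\id"'] \arrow[d,"\delta"] \arrow[dr,hookrightarrow,"\iota"] & \\
\M & \B\cong\B' \arrow[l,"\pi"] \arrow[r,"\sigma"'] & \PS
\end{tikzcd}
\end{center}
where $\delta(X)=(X,\dots,X)$, $\pi(\bX)=X^1$, $\sigma(I,\bX)=I$, and $\iota$ is the
inclusion. The diagram commutes, since $\delta(X)$ corresponds to $(X,X,\dots,X)\in\B'$.

The poset $\B$ is built from $\M$ by attaching the sweeps $X^2,\dots,X^n$ in turn, with
$X^{k+1}$ attached at height $k$ along $c_k(X^k)$. The poset $\B'$ is built from $\PS$
by attaching $X^1,\dots,X^n$ in turn, with $X^k$ attached at height $k-\frac12$ along
$s_k(I)$. All these attaching maps are order-preserving by Lemma~\ref{lem:cuts}(i). They
also take values in cuts of sweeps at the required height: this is clear for
$c_k(X^k)$, and for $s_k(I)$ it follows from the definition of pseudo-sweep
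and~\eqref{eq:height}. By Proposition~\ref{prop:attach}, $\pi$ and $\sigma$ are homotopy
equivalences. Then so is $\delta$, because $\pi\delta=\id$, and so is
$\iota=\sigma\delta$. The first statement follows from~(H3).

For the second statement, note that $c_t(I)=\zero$ if and only if $I$ is trivial. Hence,
if we start the two constructions from $\M\smallsetminus\{\zero\}$ and
$\PS\smallsetminus\{\zero\}$, all the attached sweeps are non-trivial, and we obtain
exactly $\B$ and $\B'$ without their all-trivial element. The same argument applies to
the restricted diagram.
\end{proof}

\section{Further directions}\label{sec:further}

\subsubsection*{Restricted directions}
Only (C) and (E) were used. Theorem~\ref{thm:main} therefore holds for any set $\M$ of
ordered partitions with these two properties, if $\PS$ is defined as the set of ordered
partitions all of whose steps are steps of members of $\M$. This includes the strong
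elimination systems of~\cite{BCK} that consist of ordered partitions. An example is the
set of sweeps of a point configuration whose directions lie in a given convex set.

\subsubsection*{Oriented matroids that are not little}
Some acyclic oriented matroids are not the little oriented matroid of any sweep oriented
matroid~\cite[Sec.~4.3]{PP}. For them there are no sweeps to attach, and our argument
does not decide whether their non-trivial pseudo-sweeps retract to a subcomplex
homeomorphic to a sphere, as Bj\"orner expected~\cite{Bj92}.

\end{document}
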